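\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Semifinite-gap operators of Whittaker--Hill type]{Classification of semifinite-gap Schr\"odinger operators of Whittaker--Hill type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real non-singular monodromy-free trigonometric potentials which grow at infinity like the Whittaker--Hill potential with integer parameter. They are all semifinite-gap, and any finite set of gaps of one parity occurs as the set of open gaps of that parity. We characterize these potentials among all trigonometric ones by the decay of their gaps. It follows that the Darboux transforms found by Hemery and Veselov are, up to translation, the only trigonometric potentials with the Whittaker--Hill spectrum.
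\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Schr\"odinger operator
$$L=-D^2+u(x),\qquad D=\frac{d}{dx},$$
with a smooth real $\pi$-periodic potential consists of bands separated by the gaps $[\lambda_j^-,\lambda_j^+]$, $j\ge1$. A gap is closed if its length $\gamma_j$ is zero, and open otherwise. Hemery and Veselov \cite{HV} call $L$ {\it semifinite-gap} if all but finitely many gaps of one parity are closed. We are interested in this property for {\it trigonometric} potentials, that is, rational functions of $e^{2ix}$ which are real and non-singular for real $x$.

Apart from the potentials of period $\pi/2$, the basic example is the Whittaker--Hill potential
$$V=-2\alpha^2\cos4x-4\alpha s\cos2x,\qquad \alpha>0,\quad s\in\mathbb Z.$$
Among its gaps with $j\equiv s-1\pmod 2$ exactly those with $j<|s|$ are open \cite{MW,DM}. The main result of \cite{HV} is that suitable Darboux transformations turn $V$ into finitely many other trigonometric potentials with the same spectrum. These are {\it monodromy-free}: for every $\lambda$ all solutions of $L\psi=\lambda\psi$ are meromorphic in $\mathbb C$. This raises two questions. Which other semifinite-gap spectra can be realized by potentials of the same kind? And does the infinite-dimensional isospectral torus of $V$ contain any further trigonometric potentials?

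In this paper we answer both questions. Consider all monodromy-free potentials
$$u=V-2D^2\log\tau,$$
where $\tau$ is a positive trigonometric polynomial of degree $N$ in $2x$. We prove that for every $\alpha>0$ and $s\in\mathbb Z$ there are exactly $p_2(N)$ of them, where $p_2(N)$ is the number of ordered pairs of partitions of total size $N$ (Theorem \ref{main}). They are all semifinite-gap. We label them by sequences of integers, from which one can read off the closed gaps and the isospectral classes. Any finite set of gaps of one parity can be the set of open gaps of that parity. For given $\alpha$ and $s$ the potentials of \cite{HV} form one isospectral class out of infinitely many.

The assumptions on monodromy and growth can be replaced by a spectral one. We show that a non-constant trigonometric potential belongs to our list, up to a translation and an additive constant, if and only if it has a closed gap and $\gamma_j=O(j^{-\theta j})$ for some $\theta>2/3$ (Theorem \ref{char}). In particular, the answer to the second question is negative.

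Rational monodromy-free potentials were classified by Duistermaat and Gr\"unbaum \cite{DG} in the decaying case and by Oblomkov \cite{O} in the case of quadratic growth; see also the recent work of Grigorev and Mukhin \cite{GM}. In those two cases every potential is a Darboux transform of the simplest one. Gibbons and Veselov \cite{GV} showed that this fails for sextic growth. It fails in our case as well, and it is the reality condition that makes a classification possible. Our potentials are periodic relatives of the monster potentials of \cite{BLZ}. The idea of counting such potentials in a harmonic limit is due to Conti and Masoero \cite{CM}, and to carry it out we use the results of Wilson \cite{W} and of Felder and Veselov \cite{FV}. Functional relations between Stokes multipliers and spectral determinants, like those in the next section, are familiar from the ODE/IM correspondence \cite{DT}.

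\section{Monodromy-free Whittaker--Hill potentials}

Let $\M_N(\alpha,s)$ be the set of monodromy-free potentials
\begin{equation}\label{u}
u=V-2D^2\log\tau=V+\sum_{i=1}^{2N}\frac{2}{\sin^2(x-x_i)},
\end{equation}
where $\tau$ is a trigonometric polynomial of degree $N$ in $2x$, positive on $\mathbb R$, and $x_i$ are its zeros modulo $\pi$, listed with multiplicities. Put $\M(\alpha,s)=\bigcup_N\M_N(\alpha,s)$. All these potentials have zero mean. By \cite{DG} a meromorphic potential is monodromy-free if and only if at every pole $x_0$
\begin{equation}\label{DG}
u=\frac{l(l+1)}{(x-x_0)^2}+\sum_{i\ge0}c_i(x-x_0)^i,\qquad l\in\mathbb N,\quad c_1=c_3=\dots=c_{2l-1}=0.
\end{equation}
In particular, $u^2$ has no residues.

We recall some general facts \cite{MW,MO}. Let $\Delta(\lambda)$ be Hill's discriminant and $\lambda_0$ the bottom of the spectrum. Two $\pi$-periodic potentials are isospectral if and only if they have the same $\Delta$. Let $\E$ be the union of $(-\infty,\lambda_0]$ and all open gaps, endpoints included. Then $\Delta=2\cos\pi k$, where the quasi-momentum $k(\lambda)\sim\sqrt\lambda$ maps $\mathbb C\setminus\E$ conformally onto the half-plane $\Re k>0$ with the slits
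$$\Gamma_j=[j-ih_j,\,j+ih_j]$$
removed, one for each open gap. We put $h_j=0$ for a closed gap, so that $\gamma_j\asymp jh_j$. If $u$ has zero mean, then $\lambda=k^2+O(k^{-2})$ on the ray $\arg k=\pi/8$, and so the heights $h_j$ determine $\Delta$.

Now let $u\in\M_N(\alpha,s)$ and $\varepsilon=(-1)^{s-1}$. We call an index $j\ge0$, and the corresponding gap, {\it special} if $(-1)^j=\varepsilon$ and {\it ordinary} otherwise. In the variable $z=e^{-2ix}$ the equation $L\psi=\lambda\psi$ has an irregular singularity of rank one at infinity. Hence \cite[Ch.~7]{Ol} it has unique solutions $f_0,f_1$ such that, as $\Im x\to+\infty$,
\begin{equation}\label{f}
f_0\sim e^{-\alpha z/2}z^{-(s+1)/2},\qquad f_1\sim e^{\alpha z/2}z^{(s-1)/2},
\end{equation}
the formula for $f_\nu$ being valid for $|\Re x-\nu\pi/2|<3\pi/4$. Here $z^\rho=e^{-2i\rho x}$. Writing $\{\phi,\psi\}=\phi\psi'-\phi'\psi$, we put
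$$g_\nu(x,\lambda)=\overline{f_\nu(\bar x,\bar\lambda)},\qquad Q_\nu(\lambda)=\{f_\nu,g_\nu\},\qquad W=\{f_0,f_1\}.$$
By \eqref{f}, $W$ is a constant of modulus $2\alpha$. The following estimates are proved in Appendix 1. The superscript $V$ refers to the potential $V$, and a tilde to a second potential $\tilde u$.

\begin{prop}\label{asy}
{\rm(a)} At a regular point $x$ the functions $f_\nu,f_\nu'$ are entire in $\lambda$ of order at most $1/2$ and depend continuously on $(\alpha,\tau)$.

{\rm(b)} As $\lambda=\kappa^2\to\infty$ with $|\arg\kappa|\le\pi/4$,
$$\log Q_\nu=\kappa\log\frac{2\kappa}{e\alpha}+o(\kappa),\qquad \frac{Q_\nu}{Q_\nu^V}=1-\frac{4N}{\kappa}+o\Big(\frac1\kappa\Big).$$

{\rm(c)} If $u,\tilde u\in\M(\alpha,s)$, then in the same limit $f_0\tilde g_0/Q_0\to0$ and $\tilde f_0g_0/Q_0\to0$ for all $x$ on a suitable vertical line.
\end{prop}

Define the monodromy operator on solutions by $M\psi(x)=\varepsilon\psi(x-\pi)$. The solutions $Mf_0$ and $f_0$ have the same asymptotics on the line $\Re x=\pi/2$, so their difference is a multiple of $f_1$. Similarly $f_1-M^{-1}f_1$ is a multiple of $f_0$. Thus
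\begin{equation}\label{stokes}
Mf_0=f_0+\sigma_1f_1,\qquad Mf_1=\sigma_0f_0+(1+\sigma_0\sigma_1)f_1,\qquad \varepsilon\Delta-2=\sigma_0\sigma_1,
\end{equation}
where the Stokes multipliers $\sigma_\nu(\lambda)$ are entire of order at most $1/2$. Their zeros are real, so by Hadamard's theorem they are constant multiples of real entire functions. We multiply $f_0$ and $f_1$ by constants of modulus one so that $\sigma_0$, $\sigma_1$ and $W$ become real. This does not change $Q_\nu$.

Now $g_0,g_1$ satisfy the same relations \eqref{stokes}, and $\{g_0,g_1\}=W$. Hence the linear map $K\colon f_\nu\mapsto g_\nu$ commutes with $M$ and has determinant one. We can therefore write
$$K=T+SM_0,\qquad M_0=M-\tfrac12\varepsilon\Delta,$$
where $S(\lambda)$ is meromorphic and
$$T(\lambda)=\frac{\{g_0,f_1\}+\{f_0,g_1\}}{2W}$$
is a real entire function of order at most $1/2$. From \eqref{stokes}, $M_0^2=\Delta^2/4-1$ and $\det K=1$ we get
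\begin{gather}
Q_0=S\sigma_1W,\qquad Q_1=-S\sigma_0W,\label{Q}\\
T^2-1=S^2\Big(\frac{\Delta^2}4-1\Big)=-\frac{Q_0Q_1(2+\varepsilon\Delta)}{16\alpha^2}.\label{pell}
\end{gather}
The function $T$ behaves like a second discriminant, with the roles of bands and gaps interchanged.

\begin{prop}\label{dual}
We have $T(\lambda)\in[-1,1]$ if and only if $\lambda\in\E$.
\end{prop}

\begin{proof}
For real $\lambda$ the number $Q_0$ is imaginary, and hence so is $S$. By \eqref{pell} this gives $|T|\le1$ on $\E$.

On $\mathbb C\setminus\E$ put $U=T+iS\sin\pi k$. Then $U^{-1}=T-iS\sin\pi k$ and $U+U^{-1}=2T$, so $U$ has neither zeros nor poles. It is real on the bands, and $|U|\to1$ as $\lambda$ approaches $\E$. By \eqref{pell} and Proposition \ref{asy}, $T\to\infty$ along the imaginary axis. Replacing $U$ by $U^{-1}$ if necessary, we may assume that $|U|>1$ far out on this axis; by symmetry this holds at both ends.

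The function $\max(0,-\log|U|)$, extended by zero to $\E$, is subharmonic in $\mathbb C$, has order at most $1/2$ and is bounded on the imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded, hence constant, hence zero. So $|U|\ge1$, and by the minimum principle $|U|>1$ on $\mathbb C\setminus\E$. This means that $T\notin[-1,1]$ there.
\end{proof}

Let $d_j$ be the number of zeros of $T$ in the $j$-th gap. Since the preimage of $(-1,1)$ is real, it contains no critical points of $T$. Thus on an open gap $T$ runs monotonically between $-1$ and $1$ exactly $d_j\ge1$ times, while $d_j=0$ for a closed gap.

\begin{theorem}\label{sfg}
Every $u\in\M(\alpha,s)$ is semifinite-gap: all but finitely many special gaps are closed. All ordinary gaps are open, and for large ordinary $j$
$$d_j=1,\qquad \log\gamma_j=-j\log\frac{2j}{e\alpha}+o(j).$$
\end{theorem}

\begin{proof}
By Proposition \ref{asy}, $Q_0Q_1\ne0$ for large positive $\lambda$. At an end of an open special gap we have $T^2=1$ and $\varepsilon\Delta=2$, so $Q_0Q_1=0$ by \eqref{pell}. Hence there are finitely many such gaps. At a closed ordinary gap we would have $M=-1$, which contradicts \eqref{stokes}.

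For large ordinary $j$ formula \eqref{pell} shows that $T^2\ne1$ inside the gap, so $d_j=1$. It also shows that $|2+\varepsilon\Delta|\le16\alpha^2/|Q_0Q_1|$ on the gap, with equality at the zero of $T$. The maximum of the left-hand side is $2\cosh\pi h_j-2$, and it remains to use Proposition \ref{asy}(b).
\end{proof}

\section{Labels and uniqueness}

At a double root of $\varepsilon\Delta=2$ we have $M=1$, so both $\sigma_0$ and $\sigma_1$ have simple zeros there. At a simple root exactly one of them vanishes. We say that a simple root has {\it type} $+$ if $\sigma_0=0$ and type $-$ if $\sigma_1=0$.

For type $+$ the eigenfunction is $f_1$. It is proportional to $g_1$, so $Q_1=0$, and by \eqref{f} it equals $e^{\alpha\cos2x}$ times a rational function of $e^{ix}$. For type $-$ the same holds with $f_0$, $Q_0$ and $e^{-\alpha\cos2x}$.

We now attach to $u$ a sequence of integers $\n(u)=(n_0,n_1,\dots)$. For ordinary $j\ge1$ let $n_j=d_j$. For special $j\ge1$ let $n_j=\pm d_j$, the sign being the type of $\lambda_j^-$ if the gap is open. Let $n_0=\pm1$ be the type of $\lambda_0$ if $s$ is odd, and $n_0=0$ if $s$ is even.

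By definition, a {\it label for $s$} is any sequence of integers such that
\begin{enumerate}
\item[(i)] $n_0=\pm1$ if $s$ is odd, and $n_0=0$ if $s$ is even;
\item[(ii)] for ordinary $j\ge1$ the $n_j$ are positive and odd, and almost all equal $1$; for special $j$ almost all $n_j$ are zero;
\item[(iii)] $s=n_0+2\sum\sgn n_j$, the sum being over the special $j\ge1$ with odd $n_j$.
\end{enumerate}
The {\it weight} of a label is the number $N$ defined by
\begin{equation}\label{weight}
2N=\sum_{j\ \rm special}j|n_j|+\sum_{j\ \rm ordinary}j(n_j-1)-\lfloor s^2/4\rfloor .
\end{equation}

Let us count the labels. Give a label the monomial $t^sq^{2N+\lfloor s^2/4\rfloor}$. A special $j\ge1$ contributes the factor $(1+t^2q^j)(1+t^{-2}q^j)/(1-q^{2j})$ to the generating function, an ordinary $j\ge1$ contributes $1/(1-q^{2j})$, and for odd $s$ there is also the factor $t+t^{-1}$. By Jacobi's triple product identity, for either parity the result is
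$$\sum_st^sq^{\lfloor s^2/4\rfloor}\prod_{j\ge1}(1-q^{2j})^{-2},$$
where $s$ runs over the integers of that parity. So for every $s$ there are exactly $p_2(N)$ labels of weight $N$.

\begin{prop}\label{lab}
For $u\in\M(\alpha,s)$ the sequence $\n(u)$ is a label for $s$, and it determines the types of all simple roots of $\varepsilon\Delta=2$. For $u=V$ all open gaps have $d_j=1$.
\end{prop}

\begin{proof}
The bilinear form $B(\phi,\psi)=\{\phi,M_0\psi\}$ is symmetric. For $|\Delta|<2$ it is definite on real solutions, since $M$ has no real eigenvector. To find its sign, take $\phi(0)=0$, $\phi'(0)=1$. Then $B(\phi,\phi)=-\varepsilon\phi(-\pi)$, and this function of $\lambda$ has one simple zero in each gap $j\ge1$. On the other hand, $B(f_0,g_0)=T\sigma_1W$. Therefore
\begin{equation}\label{sign}
\sgn(T\sigma_1W)=\varepsilon(-1)^j\quad\text{between the gaps $j$ and $j+1$}.
\end{equation}
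So $T\sigma_1$ has an odd number of zeros in each gap $j\ge1$. It follows that $d_j$ is odd for an ordinary gap, and that for an open special gap $d_j$ is odd if and only if both ends have the same type. This gives (ii) and determines the types. It also reduces (iii) to $s=m_+-m_-$, where $m_\pm$ is the number of roots of type $\pm$.

Suppose first that $u=V$ and $s\ge0$. On the line $x=iy$ the equation reads $\psi_{yy}=(\lambda-V(iy))\psi$. For $\lambda\ge\lambda_0$ the coefficient is positive, because $V(iy)\le V(0)=\min_{\mathbb R}V<\lambda_0$. So there is no solution decaying at both ends, and $Q_0\ne0$ on $[\lambda_0,\infty)$. Hence all $s$ simple roots have type $+$. By \eqref{Q} and \eqref{pell} we also have $T^2\ne1$ inside the open gaps $j\ge1$, so $d_j=1$ for them. For $s<0$ the same argument applies to $Q_1$.

In general $\sigma_0/\sigma_1=-Q_1/Q_0$ is a rational function which grows like $\lambda^{m_+-m_-}$. By Proposition \ref{asy}(b) this exponent is the same as for $V$.
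\end{proof}

\begin{prop}\label{pot}
If $u\in\M_N(\alpha,s)$, then $\n(u)$ has weight $N$. Two potentials $u\in\M(\alpha,s)$ and $\tilde u\in\M(\tilde\alpha,\tilde s)$ are isospectral if and only if $\alpha=\tilde\alpha$ and $|n_j|=|\tilde n_j|$ for all $j\ge0$. In that case $T=\pm\tilde T$.
\end{prop}

\begin{proof}
By Theorem \ref{sfg} the spectrum determines $\alpha$ and the parity of $s$. So we assume throughout that $\alpha=\tilde\alpha$ and $s\equiv\tilde s\pmod2$.

Consider $G=\log|U|$ as a function of $k$. Extend it by zero to the slits and to the imaginary axis, and then to the whole plane by $G(-\bar k)=-G(k)$. It is continuous, harmonic off the slits and their mirror images, and $O(|k|^{3/2})$ at infinity. For $\Re k>0$ it is subharmonic and vanishes only on the slits. Its Riesz measure $\mu_j$ on $\Gamma_j$ has total mass
$$\frac1\pi\int_{\lambda_j^-}^{\lambda_j^+}\frac{|T'|\,d\lambda}{\sqrt{1-T^2}}=d_j,$$
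since the flux is conformally invariant.

Put $F=G-\tilde G$, and define $e_j$ by
$$\int\log\Big|\frac{k-t}{k+\bar t}\Big|\,d(\mu_j-\tilde\mu_j)(t)=(d_j-\tilde d_j)\log\Big|\frac{k-j}{k+j}\Big|+e_j(k).$$
The integral of $|e_j|$ over the disc $|k|\le R$ is at most $C(h_j+\tilde h_j)R$. Far out on the ray $\arg k=\pi/8$ we have $|e_j|\le C(h_j+\tilde h_j)/|k|$, and for fixed $j$ we have $e_j=O(k^{-2})$ because $\Re t=j$. By Theorem \ref{sfg} the heights are summable and $d_j=\tilde d_j$ for large $j$. Hence
\begin{equation}\label{rep}
F=\sum_j(d_j-\tilde d_j)\log\Big|\frac{k-j}{k+j}\Big|+\sum_je_j+c\Re k.
\end{equation}
Indeed, the remainder after subtracting the two sums is harmonic in $\mathbb C$, is odd under the reflection, and its modulus has mean $O(R^{3/2})$ over the disc $|k|\le R$.

On the ray $\arg k=\pi/8$ the two potentials have the same $\Delta=2\cos\pi k$, and $\lambda,\tilde\lambda=k^2+O(k^{-2})$. By Proposition \ref{asy}(b) and Cauchy's estimate, $\partial_\lambda\log Q_\nu$ is bounded near these points. So \eqref{pell} gives
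$$F=\frac12\log\Big|\frac{Q_0Q_1}{\tilde Q_0\tilde Q_1}(k^2)\Big|+O(k^{-2}).$$
This is $o(k)$, so $c=0$. For $\tilde u=V$ it equals $-4N\Re k^{-1}+o(k^{-1})$, and comparison with \eqref{rep} gives $\sum_jj(d_j-d_j^V)=2N$. The sum of the special $j<|s|$ is $\lfloor s^2/4\rfloor$, so this is \eqref{weight}.

Since $c=0$, formula \eqref{rep} also shows that
\begin{equation}\label{mean}
\int_{|k|\le R}|F|\,dA=O(R).
\end{equation}
If $u$ and $\tilde u$ are isospectral, then $F$ vanishes on all the slits, so $|F|$ is subharmonic in $\mathbb C$. By \eqref{mean} we get $F=0$, and therefore $d_j=\tilde d_j$.

Conversely, let $d_j=\tilde d_j$ for all $j$. On the longer of the two slits $\Gamma_j,\tilde\Gamma_j$ one of the functions $G,\tilde G$ vanishes, so $\epsilon_jF\ge0$ on it for a sign $\epsilon_j$. The function $|F|-\epsilon_jF$ is non-negative and vanishes on this slit, so it is subharmonic near it. The same is true for the mirror images. Consequently the Laplacian of $|F|$ in $\mathbb C$ is a non-negative measure $\eta$ plus a sum of signed measures, each of total mass zero and carried by a single slit.

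Take $\chi\in C_0^\infty(\mathbb R)$ with $\chi\ge0$ and $\chi=1$ near $0$, and put $\varphi_R=\chi(\Re k/R)\chi(\Im k/R)$. For large $R$ this function is constant on each slit, so by \eqref{mean}
$$\int\varphi_R\,d\eta=\int|F|\,\nabla^2\varphi_R\,dA=O(1/R).$$
Thus $\eta=0$, and $|F|$ is harmonic off the slits. It vanishes on the imaginary axis, so $F=0$ by the minimum principle. Hence $h_j=\tilde h_j$ and $\Delta=\tilde\Delta$.

Finally, $F=0$ means that $|U|=|\tilde U|$. Both functions are real on the bands, so $U=\pm\tilde U$ and $T=\pm\tilde T$.
\end{proof}

\begin{prop}\label{inj}
A potential $u\in\M(\alpha,s)$ is determined by its label.
\end{prop}

\begin{proof}
Let $\n(u)=\n(\tilde u)$. Then $\Delta=\tilde\Delta$ and $T=\pm\tilde T$. Multiplying $\tilde f_0,\tilde f_1$ by $i$ changes the sign of $\tilde K$, so we may assume that $T=\tilde T$. By \eqref{pell}, $S=\pm\tilde S$. The types agree, so $\sigma_1$ and $\tilde\sigma_1$ have the same zeros and are proportional. By \eqref{Q} the ratio $Q_0/\tilde Q_0$ is constant, and by Proposition \ref{asy}(b) it equals $1$. Since $T\sigma_1W=TQ_0/S$, the rule \eqref{sign} now gives $S=\tilde S$. Therefore
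$$g_0=Af_0+Q_0f_1/W,\qquad\tilde g_0=A\tilde f_0+Q_0\tilde f_1/\tilde W$$
with the same coefficient $A=T+S(1-\varepsilon\Delta/2)$.

We finish as in Levinson's proof of Borg's theorem \cite{Lev}. The function
$$\frac{f_0\tilde g_0-g_0\tilde f_0}{Q_0}=\frac{f_0\tilde f_1}{\tilde W}-\frac{f_1\tilde f_0}{W}$$
is entire in $\lambda$ of order at most $1/2$. For $x$ as in Proposition \ref{asy}(c) it tends to zero along the imaginary axis, so it vanishes identically. Differentiating $g_0/f_0=\tilde g_0/\tilde f_0$ in $x$ we get $f_0^2=\tilde f_0^2$, whence $u=\tilde u$.
\end{proof}

\section{Examples and the large $\alpha$ case}

For $N=1$ take $\tau=|\cos2x-c|$ with real $c$, $|c|>1$. Condition \eqref{DG} becomes
$$2\alpha(2\alpha c+s)(c^2-1)^2=c.$$
This equation has a root $c>1$ and a root $c<-1$, which account for the $p_2(1)=2$ labels of weight one. For $s=2$ these labels have $(n_1,n_3)=(3,0)$ and $(n_1,n_3)=(0,1)$, all other odd gaps being closed.

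For instance, $s=2$ and $c=-2$ give the potential
$$u=-2\alpha^2\cos4x-8\alpha\cos2x+\frac{8(1+2\cos2x)}{(2+\cos2x)^2},\qquad\alpha=\frac{3+\sqrt{13}}{12}.$$
It has the antiperiodic eigenfunction
$$\psi=e^{\alpha\cos2x}\cos x\,\frac{\cos2x+3-\sqrt{13}}{2+\cos2x}$$
with three zeros per period. At its eigenvalue $Q_1=0$, so $T^2=1$ and the third gap is open. Thus the third gap is the only open odd gap of $u$. This cannot happen for the potentials of \cite{HV}.

For general $N$ the poles may collide, and we use Wilson's Calogero--Moser space
$$\mathcal C_n=\{(X,Z,v,w):[X,Z]+1=vw\}/GL_n(\mathbb C).$$
Here $X,Z$ are $n\times n$ matrices, $v$ is a column and $w$ is a row. The action of $GL_n$ is free, the defining equation has surjective differential, and $\mathcal C_n$ is a smooth symplectic variety \cite{W}. The next statement is proved in Appendix 2.

\begin{prop}\label{cm}
Let $(X,Z,v,w)\in\mathcal C_n$ be a critical point of $\tr(\Phi(X)-Z^2)$, where $\Phi$ is holomorphic in a disc containing the spectrum of $X$. Then the potential $\Phi(x)-2D^2\log\det(x-X)$ is monodromy-free in this disc.
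\end{prop}

For $\Phi=x^2$ the critical points are the fixed points of a Hamiltonian action of $\mathbb C^\times$, and they are completely known \cite{W,FV}. They correspond to the partitions $\mu=(\mu_1,\dots,\mu_l)$ of $n$. The polynomial $\det(x-X)$ is proportional to the Wronskian $W_\mu$ of the Hermite polynomials of degrees $\mu_i+l-i$, and different partitions give non-proportional Wronskians. The weights of the action at a fixed point are non-zero, so the critical points are non-degenerate. Finally, by the theorem of Krein and Adler \cite{A}, $W_\mu$ has no real zeros if $\mu$ is doubled, that is, if each part occurs an even number of times.

\begin{prop}\label{large}
For given $s$ and $N$ and all large $\alpha$, the set $\M_N(\alpha,s)$ has at least $p_2(N)$ elements.
\end{prop}

\begin{proof}
Put $\delta=(4\alpha)^{-1/2}$ and $x=\nu\pi/2+\delta\xi$, where $\nu=0,1$. Then $\delta^2V$ is a constant plus $V_\nu(\xi)=\xi^2+O(\delta^2)$. The even functions
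$$\rho_{00}=\rho_{11}=\frac{2\delta^2}{\sin^2\delta\xi}-\frac2{\xi^2},\qquad\rho_{01}=\rho_{10}=\frac{2\delta^2}{\cos^2\delta\xi}$$
are holomorphic and $O(\delta^2)$ for bounded $\xi$. For $N_0+N_1=N$ consider on $\mathcal C_{2N_0}\times\mathcal C_{2N_1}$ the function
$$H_\delta=\sum_\nu\tr\big(V_\nu(X_\nu)-Z_\nu^2\big)+\frac12\sum_{\nu,\nu'}\tr\rho_{\nu\nu'}(X_\nu\otimes1-1\otimes X_{\nu'}).$$
A pair of doubled partitions of $2N_0$ and $2N_1$ gives a non-degenerate critical point of $H_0$. It is fixed by complex conjugation, because the Wronskians are real. By the implicit function theorem, for small $\delta>0$ there is a unique nearby critical point of $H_\delta$, and it is also fixed by conjugation.

Define $u$ by \eqref{u} with the poles $\nu\pi/2+\delta\xi$, where $\xi$ runs over the eigenvalues of $X_\nu$. These poles are non-real and form conjugate pairs. Near $x=\nu\pi/2$ we have, up to an additive constant,
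$$\delta^2u=\Phi_\nu(\xi)-2\partial_\xi^2\log\det(\xi-X_\nu),\qquad\Phi_\nu(\xi)=V_\nu(\xi)+\sum_{\nu'}\tr\rho_{\nu\nu'}(\xi-X_{\nu'}).$$
With the function $\Phi_\nu$ kept fixed, the differential of $\tr(\Phi_\nu(X)-Z^2)$ at $(X_\nu,Z_\nu)$ is the partial differential of $H_\delta$, which is zero. So $u\in\M_N(\alpha,s)$ by Proposition \ref{cm}. There are $p_2(N)$ pairs of doubled partitions of total size $2N$, and for small $\delta$ they give different potentials.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
For every $\alpha>0$, $s\in\mathbb Z$ and $N\ge0$ the map $u\mapsto\n(u)$ is a bijection from $\M_N(\alpha,s)$ onto the set of labels for $s$ of weight $N$. In particular, $\M_N(\alpha,s)$ has exactly $p_2(N)$ elements.

All these potentials are even and semifinite-gap, and the gap $j\ge1$ is closed if and only if $n_j=0$. Two of them are isospectral if and only if they have the same $\alpha$ and the same numbers $|n_j|$.
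\end{theorem}

\begin{proof}
The potential $u(-x)$ has the same spectrum and the same types as $u(x)$, so $u$ is even by Propositions \ref{pot} and \ref{inj}. Everything else has been proved except surjectivity. For large $\alpha$ this follows from Proposition \ref{large} and the count of the labels. We extend it to all $\alpha$ by continuation.

Fix $s$ and $N$. Let $\Sigma$ be the set of pairs $(\alpha,\tau)$ giving elements of $\M_N(\alpha,s)$, with $\tau$ normalized to have mean $1$. By \eqref{DG} the complex pairs $(\alpha,\tau)$ giving monodromy-free potentials with $2N$ poles form a constructible set, and $\Sigma$ is semi-algebraic.

The label is locally constant on $\Sigma$. Indeed, $\Delta$, the $\sigma_\nu$ in their original normalization, and $T^2$ are continuous on $\Sigma$ by Proposition \ref{asy}(a) and \eqref{pell}. So each $d_j$ and each type is locally constant, and there are only finitely many labels of weight $N$.

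We claim that the projection $\Sigma\to(0,\infty)$, $(\alpha,\tau)\mapsto\alpha$, is proper. Take a sequence in $\Sigma$ along which $\alpha$ has a positive limit, and suppose that $\Im x_1\to\infty$. Passing to a subsequence, we may assume that $x_i-x_1\to0$ modulo $\pi$ for $i$ in some set $J\ni1$, and that the other poles stay away from $x_1$. Add up the conditions $c_1=0$ at the points $x_i$, $i\in J$. The interactions within $J$ cancel, and we obtain
$$\sum_{i\in J}V'(x_i)=\sum_{i\in J,\ i'\notin J}\frac{4\cos(x_i-x_{i'})}{\sin^3(x_i-x_{i'})}.$$
The right-hand side is bounded, while the left-hand side is asymptotic to $|J|V'(x_1)\to\infty$. So the poles stay in a fixed horizontal strip, and a subsequence converges to a potential of the form \eqref{u} with $2N$ poles.

Since $u^2$ has no residues, $\int_0^\pi u^2dx$ can be computed along a horizontal segment above this strip, and hence is bounded. By Fatou's lemma the limit potential has no real poles. Its poles are of second order, and its monodromy along a small circle round a pole is a limit of identity matrices. So the limit is monodromy-free, which proves the claim.

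Now fix a label. The set of $\alpha$ for which it is realized is closed in $(0,\infty)$ and contains all large $\alpha$. On this set the corresponding $\tau$ is a continuous semi-algebraic function of $\alpha$. Suppose that the unbounded component of the set is $[\alpha_*,\infty)$ with $\alpha_*>0$. For $\alpha\ge\alpha_*$ close to $\alpha_*$ we have a convergent real Puiseux expansion
$$\alpha=\alpha_*+t^q,\qquad\tau=\tau(t),\qquad t\ge0,$$
where we take $q$ minimal. Along an analytic arc a constructible condition holds either for all small $t\ne0$ or for none. Hence small negative $t$ also give points of $\Sigma$, with the same label. If $q$ is even, then $\tau(-t)\not\equiv\tau(t)$ by minimality, which contradicts Proposition \ref{inj}. If $q$ is odd, the label is realized for all $\alpha$ near $\alpha_*$, which contradicts the choice of $\alpha_*$.
\end{proof}

Once the parity is chosen, the $n_j$ are restricted only by (i) and (ii), since (iii) can be taken as the definition of $s$. Thus we have

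\begin{corollary}
Let $\alpha>0$, choose a parity, and let $J$ be any finite set of positive integers of this parity. Then there are infinitely many pairwise non-isospectral potentials in $\bigcup_s\M(\alpha,s)$ whose open gaps of this parity are exactly those with $j\in J$. Each isospectral class consists of $2^{|J|}$ potentials in the odd case and of $2^{|J|+1}$ potentials in the even case.
\end{corollary}

Let us locate the potentials of \cite{HV} in this list. For $s\ge0$ the operator with potential $V$ has $s$ eigenfunctions of type $+$. A {\it cluster set} $I$ of these is one which contains both or neither of the two eigenfunctions belonging to each open special gap $j\ge1$. By \cite[Theorem 2]{HV} the Wronskian $W_I$ of a cluster set has no real zeros, so
\begin{equation}\label{uI}
u_I=V-2D^2\log W_I\in\M(\alpha,s-2|I|),
\end{equation}
and $u_I$ is isospectral to $V$. Its corresponding eigenfunctions are $W_{I\setminus\{i\}}/W_I$ for $i\in I$ and $W_{I\cup\{i\}}/W_I$ for $i\notin I$. Hence the roots of type $-$ are exactly those in $I$. So the potentials $u_I$ realize all choices of signs in the label and make up the whole isospectral class of $V$ in our list.

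\section{Characterization by the decay of the gaps}

In this section nothing is assumed about the monodromy or the growth of the potential.

\begin{theorem}\label{char}
For a non-constant trigonometric potential $u$ the following are equivalent:
\begin{enumerate}
\item[(a)] at least one gap is closed, and $\gamma_j=O(j^{-\theta j})$ for some $\theta>2/3$;
\item[(b)] $u(x+a)-b\in\M(\alpha,s)$ for some $a,b\in\mathbb R$, $\alpha>0$ and $s\in\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{sfg}, (b) implies (a). Assume (a). Adding a constant, we may suppose that $\lambda_0>0$.

Let $\phi_1,\phi_2$ be the solutions with $\phi_1=\phi_2'=1$ and $\phi_1'=\phi_2=0$ at $x=0$, and put
$$\beta(x,\lambda)=\phi_2(\pi)\,\phi_1(x)^2+\big(\phi_2'(\pi)-\phi_1(\pi)\big)\phi_1(x)\phi_2(x)-\phi_1'(\pi)\,\phi_2(x)^2.$$
This is the quadratic form associated with the traceless part $M_1$ of the monodromy matrix. It is also the characteristic function of the Dirichlet problem on $[x,x+\pi]$.

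The three coefficients of $\beta$ are $O(\gamma_j)$ on the $j$-th gap. Indeed, their $\lambda$-derivatives are bounded for $\lambda\ge0$. The first and the third vanish at the Dirichlet and Neumann eigenvalues in the gap. At the Dirichlet eigenvalue the square of the second equals $\Delta^2-4=O(\gamma_j^2)$.

Let $\dot\lambda_j=j^2+O(1)$ be the zero of $\Delta'$ in the $j$-th gap, and recall that $|\Delta''(\dot\lambda_j)|\asymp j^{-2}$. For real $x$ the ratio $-\pi\beta/\Delta'$ tends to $1$ on the circles $|\lambda|=(j+1/2)^2$. Hence
\begin{equation}\label{pf}
-\frac{\pi\beta(x,\lambda)}{\Delta'(\lambda)}=1+\sum_{j\ge1}\frac{r_j(x)}{\lambda-\dot\lambda_j},
\end{equation}
where $r_j$ is a quadratic form in $\phi_1(x,\dot\lambda_j),\phi_2(x,\dot\lambda_j)$ with coefficients $O(j^2\gamma_j)$.

To continue this to complex $x$ we use an elementary estimate. If $|u-\lambda|\le\omega^2$ along a path, where $\omega>0$, then for any solution $\phi$ and with $t$ the arc length
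\begin{equation}\label{gr}
\frac d{dt}\log\big(\omega^2|\phi|^2+|\phi'|^2\big)\le2\omega+2\Big|\frac{d\log\omega}{dt}\Big|.
\end{equation}
So $|r_j|\le C^jj^{-\theta j}$ along any fixed path avoiding the poles, and \eqref{pf} continues along it.

Put $m_0=1$ and $m_n=\sum_jr_j\dot\lambda_j^{n-1}$ for $n\ge1$. The equation $\beta'''=4(u-\lambda)\beta'+2u'\beta$ gives the recursion
$$4m_{n+1}'=-m_n'''+4um_n'+2u'm_n.$$
Therefore $m_n$ is the $n$-th Gelfand--Dickey polynomial in $u$ plus a constant linear combination of the lower ones \cite{GD}. The $n$-th polynomial is homogeneous of weight $2n$, where $u^{(i)}$ has weight $i+2$, and it contains $u^n$ with the coefficient $4^{-n}\binom{2n}n\ge2^{-n}$. In particular, $m_n$ is a rational function of $z$.

{\it Step 1: all poles of $u$, including $z=\infty$, have order at most $2$.} Suppose that there is a pole of order $p\ge3$. The leading Laurent coefficient of $m_n$ at this pole comes from $u^n$ alone. Take the circle $|x-x_0|=n^{-2/p}$ for a finite pole $x_0$, or the circle $|z|=n^{2/p}$ for the pole $z=\infty$. By Cauchy's inequality, $\max|m_n|\ge c^nn^{2n}$ on this circle, with some $c>0$.

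A finite pole's circle can be reached and traversed by a path of bounded length, on which we apply \eqref{gr} with $\omega=j+Cn$. For $z=\infty$ we follow a fixed path, then go vertically up to $\Im x=p^{-1}\log n$, and then horizontally, using $\omega=j+C|z|^{p/2}$. In both cases we get on the circle
$$|r_j|\le C^{j+n}n^{2j/3}j^{-\theta j}.$$
For any $\epsilon>0$ we have $j^{2n}\le(\epsilon n)^{2n}e^{2j/\epsilon}$. Hence
$$|m_n|\le C^n(\epsilon n)^{2n}\sum_j\big(C_\epsilon n^{2/3}j^{-\theta}\big)^j\le C^n(\epsilon n)^{2n}\exp O\big(n^{2/(3\theta)}\big),$$
where $C$ does not depend on $\epsilon$. Since $2/(3\theta)<1$, this contradicts the lower bound when $\epsilon$ is small and $n$ is large.

{\it Step 2: $u$ is monodromy-free.} Let $\hat r_j$ be the continuation of $r_j$ along a loop round a pole. The $m_n$ are single-valued, so the entire function
$$\sum_j(\hat r_j-r_j)\cos\Big(t\sqrt{\dot\lambda_j}\Big)$$
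of $t$ has zero Taylor series. Its frequencies are distinct, so $\hat r_j=r_j$. By \eqref{pf} the function $\beta$ is single-valued, which means that the monodromy matrix $Y(\lambda)$ of the loop commutes with $M_1$.

By Step 1 the singularity is regular, with exponents $-l$ and $l+1$ independent of $\lambda$. Thus $Y=\cos2\pi l+S_1M_1$ with a meromorphic $S_1(\lambda)$, and $\det Y=1$ gives
$$\cos^22\pi l-1=S_1^2(\Delta^2/4-1).$$
Since $\Delta^2-4$ has a simple zero at $\lambda_0$, we must have $S_1=0$ and $Y=\pm1$. If $Y=-1$, we may take $l\ge-1/2$, and $l$ is a half-integer. Then the coefficient of the logarithm in the Frobenius solution is a non-zero polynomial in $\lambda$ of degree $l+1/2$, which is impossible. So $Y=1$, and all solutions are meromorphic.

{\it Step 3.} By Steps 1 and 2 and \eqref{DG}, $u=P-2D^2\log\tau$ with $\tau$ as in \eqref{u}, where $P$ is a real trigonometric polynomial in $2x$ of degree $p\le2$.

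If $p=0$, then moving the contour to $i\infty$ gives $\int_0^\pi(u-P)^2dx=0$, so $u$ is constant.

At a closed gap every solution satisfies $\psi(x-\pi)=\pm\psi(x)$. If $p=1$, there is a solution asymptotic to $z^{-1/4}e^{-c\sqrt z}$, $c\ne0$, in a vertical half-strip of width $3\pi$. It violates this relation, since the shift changes the sign of $\sqrt z$.

So $p=2$, and after a translation $P=b-\alpha^2(z^2+z^{-2})-2\alpha(sz+\bar sz^{-1})$ with $\alpha>0$ and $s\in\mathbb C$. The solution $f_0$ from \eqref{f} satisfies $f_0(x-\pi)/f_0(x)\to e^{-i\pi(s+1)}$ along the line $\Re x=\pi/2$. At a closed gap this limit is $\pm1$, so $s\in\mathbb Z$.
\end{proof}

The condition $\theta>2/3$ cannot be relaxed. For small $c\ne0$ the potential $c\cos6x$ has closed gaps, and $\gamma_j=O(j^{-2j/3})$ by the asymptotics for the Mathieu operator \cite{AS}.

Condition (a) depends only on the spectrum, and so does the mean of the potential. Combining Theorems \ref{main} and \ref{char}, we obtain the converse to the main theorem of \cite{HV}.

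\begin{corollary}
For $\alpha>0$ and an integer $s\ge0$, the trigonometric potentials isospectral to the Whittaker--Hill potential $V$ are exactly the translates of the potentials \eqref{uI}.
\end{corollary}

\section{Appendix 1: asymptotics on vertical lines}

Here we prove Proposition \ref{asy}, omitting the index $\nu$. Choose $a$ with $|a-\nu\pi/2|<\pi/16$ so that the line $x=a+iy$ contains no poles. For the potential $u_t=V+t(u-V)$, $0\le t\le1$, the equation on this line is
$$\psi_{yy}=P\psi,\qquad P=\lambda-u_t(a+iy).$$
The solutions $f,g$ and their Wronskian $Q$ are defined on the line for all $t$. For large $|\lambda|$ with $\Re\lambda\ge0$ we have
$$|\arg P|\le3\pi/4,\qquad|P|\asymp|\lambda|+e^{4|y|},\qquad|P_y|+|P_{yy}|\le Ce^{4|y|}.$$
Hence $\int|P^{-1/4}(P^{-1/4})_{yy}|\,dy=O(1/\kappa)$, and the Liouville--Green approximation \cite[Ch.~6]{Ol} holds on the whole line with relative error $O(1/\kappa)$.

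Let $P_*$ be the function $P$ for $t=0$ and a fixed large $\lambda_*>0$. The normalization \eqref{f} does not depend on $\lambda$ or $t$. So, uniformly in $y$ and $t$,
\begin{equation}\label{LG}
f=CP^{-1/4}\exp\Big(\int_y^\infty(\sqrt P-\sqrt{P_*})-\int_0^y\sqrt{P_*}\Big)\big(1+O(1/\kappa)\big)
\end{equation}
with a constant $C\ne0$, and $f_y=-\sqrt Pf\,(1+O(1/\kappa))$. Similar formulas hold for $g$. Since $iQ=fg_y-f_yg$, we get
\begin{equation}\label{LG2}
Q=C'\exp\Big(\int_{\mathbb R}(\sqrt P-\sqrt{P_*})\Big)\big(1+O(1/\kappa)\big),\qquad\frac{fg}{iQ}=\frac{1+O(1/\kappa)}{2\sqrt P}.
\end{equation}
Applying \eqref{LG} to $u$ and $\tilde u$ on the same line, we see that $f/\tilde f\to1$ and $g/\tilde g\to1$ for fixed $y$. Together with \eqref{LG2} this proves (c).

For $t=0$ we can take $a=\nu\pi/2$. Up to $O(\log|\kappa|)$ the integral in \eqref{LG2} is then
$$2\int_0^\infty\Big(\sqrt{\kappa^2+\alpha^2e^{4y}}-\alpha e^{2y}\Big)dy=\kappa\log\frac{2\kappa}{e\alpha}+O(1).$$
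Next, each of the $2N$ terms of $u-V$ in \eqref{u} has integral $4$ with respect to $y$. By the variational formula for the Wronskian, \eqref{LG2} and dominated convergence,
$$\partial_t\log Q=-\int_{\mathbb R}(u-V)\frac{fg}{iQ}\,dy=-\frac{4N}\kappa+o\Big(\frac1\kappa\Big)$$
uniformly in $t$. This proves (b).

Finally, let $t=1$, and let $f_*$ be the solution $f$ for $\lambda=\lambda_*$. For arbitrary $\lambda$ the ratio $\chi=f/f_*$ satisfies
$$\chi(y)=1+(\lambda-\lambda_*)\int_y^\infty\Big(f_*(\eta)^2\int_y^\eta f_*^{-2}\Big)\chi(\eta)\,d\eta .$$
By \eqref{LG} the kernel is $O(e^{-2\eta})$ for $0\le y\le\eta$. Iteration shows that $\chi$ is entire in $\lambda$, is continuous in the parameters, and satisfies $|\chi|\le\exp(C|\lambda-\lambda_*|e^{-2y})$. At the point where $e^{4y}=|\lambda|$ this bounds $f$ and $f_y$ by $\exp O(|\lambda|^{1/2})$. A fixed regular point $x$ can be reached from there by a path of length $O(\log|\lambda|)$ on which $u-\lambda=O(|\lambda|)$. Now \eqref{gr} gives the bound $\exp O(|\lambda|^{1/2}\log|\lambda|)$, which proves (a).

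\section{Appendix 2: equilibria and trivial monodromy}

Here we prove Proposition \ref{cm}. For distinct eigenvalues of $X$ it is the classical relation between the locus conditions and the equilibria of the Calogero--Moser system, and for $\Phi=x^2$ it is contained in \cite{FV}. In the general case we construct an $L$-invariant space of meromorphic functions, as in the theory of locus configurations \cite{CFV}.

At a critical point there is a Lagrange multiplier $\Lambda$ with
$$[\Lambda,X]=2Z,\qquad[\Lambda,Z]=\Phi'(X),\qquad\Lambda v=0,\qquad w\Lambda=0.$$
Put $R=(x-X)^{-1}$, $\ell=wR$ and $r=Rv$. Since $wR^2v=\tr R^2$, the potential is $\Phi+2wR^2v$. From $[R,Z]=r\ell-R^2$ and $[\Lambda,R]=2RZR$ we obtain
\begin{equation}\label{lr}
L\ell=\Phi\ell+\ell\Lambda-2\ell'Z,\qquad Lr=\Phi r+\Lambda r+2Zr'.
\end{equation}

Let $\mathcal W$ be the space of functions $\psi=\phi+\ell c$, where $\phi$ is holomorphic in the disc, $c\in\mathbb C^n$ and
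$$\phi(X)v+Zc=0.$$
We claim that $L\mathcal W\subset\mathcal W$. By \eqref{lr},
$$L\psi=-\phi''+\Phi\phi+2wR^2\big(\phi(x)-\phi(X)\big)v+\Phi\ell c+\ell\Lambda c=\tilde\phi+\ell\tilde c,$$
where $\tilde\phi$ is holomorphic and $\tilde c=2\phi'(X)v+\Phi(X)c+\Lambda c$.

Denote by $\langle\cdot\rangle$ the sum of the residues in the disc. The rational functions $r\ell$ and $r'\ell$ are $O(x^{-2})$ at infinity, so $\langle r\ell\rangle=\langle r'\ell\rangle=0$. Also $\langle\Phi r\ell\rangle=[\Phi(X),Z]+\Phi'(X)$. Integrating by parts and using \eqref{lr}, we find
\begin{align*}
\tilde\phi(X)v&=\langle r\,L\psi\rangle=\langle(Lr)\psi\rangle\\
&=\big(\Phi(X)+\Lambda\big)\phi(X)v+\big([\Phi(X),Z]+\Phi'(X)\big)c-2Z\phi'(X)v=-Z\tilde c.
\end{align*}
In the last step we used $\phi(X)v=-Zc$ and $\Phi'(X)=[\Lambda,Z]$. This proves the claim.

Let $x_0$ be a pole, with leading coefficient $l(l+1)$, $l>0$. The orders at $x_0$ of the elements of $\mathcal W$ are bounded below. They include all large integers, since $\mathcal W$ contains all holomorphic multiples of $\det(x-X)$. The operator $L-\lambda$ lowers the order $m$ by exactly $2$ unless $m=-l$ or $m=l+1$. It follows that $l$ is an integer and that the set of orders is exactly
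$$\{-l,-l+2,-l+4,\dots\}\cup\{l+1,l+3,l+5,\dots\}.$$
Start with $\psi\in\mathcal W$ of order $-l$. If $(L-\lambda)\psi$ has order $m$, then $m\ge-l$, and $m+2$ belongs to this set and differs from $-l$ and $l+1$. So we can raise the order of $(L-\lambda)\psi$ by adding to $\psi$ an element of order $m+2$. Repeating this, we obtain a formal Laurent solution of order $-l$, which converges because the singularity is regular. Together with the solution of order $l+1$ it gives a meromorphic basis.

\section{Concluding remarks}

Theorem \ref{char} does not describe all trigonometric semifinite-gap potentials. Without a condition on the gaps no list of this kind can exist, since every potential of period $\pi/2$ is semifinite-gap. We do not know a useful description of the remaining ones.

The coefficients of $\tau$ are algebraic functions of $\alpha$, but outside the family \eqref{uI} we have no general formula for them. It would be interesting to find one, and to know whether the spectra obtained here are dense among all semifinite-gap spectra.

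\begin{thebibliography}{99}

\bibitem{A} V.E. Adler, {\it A modification of Crum's method.} Theor. Math. Phys. {\bf 101} (1994), 1381--1386.

\bibitem{AS} J. Avron, B. Simon, {\it The asymptotics of the gap in the Mathieu equation.} Ann. Physics {\bf 134} (1981), 76--84.

\bibitem{BLZ} V.V. Bazhanov, S.L. Lukyanov, A.B. Zamolodchikov, {\it Higher-level eigenvalues of Q-operators and Schr\"odinger equation.} Adv. Theor. Math. Phys. {\bf 7} (2003), 711--725.

\bibitem{CFV} O.A. Chalykh, M.V. Feigin, A.P. Veselov, {\it Multidimensional Baker--Akhiezer functions and Huygens' principle.} Comm. Math. Phys. {\bf 206} (1999), 533--566.

\bibitem{CM} R. Conti, D. Masoero, {\it Counting monster potentials.} JHEP {\bf 02} (2021), 059.

\bibitem{DM} P. Djakov, B. Mityagin, {\it Asymptotics of instability zones of the Hill operator with a two term potential.} J. Funct. Anal. {\bf 242} (2007), 157--194.

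\bibitem{DT} P. Dorey, R. Tateo, {\it On the relation between Stokes multipliers and the T-Q systems of conformal field theory.} Nucl. Phys. B {\bf 563} (1999), 573--602.

\bibitem{DG} J.J. Duistermaat, F.A. Gr\"unbaum, {\it Differential equations in the spectral parameter.} Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{FV} G. Felder, A.P. Veselov, {\it Harmonic locus and Calogero--Moser spaces} (with an appendix by N. Nekrasov). arXiv:2404.18471.

\bibitem{GD} I.M. Gelfand, L.A. Dickey, {\it Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations.} Russian Math. Surveys {\bf 30}:5 (1975), 77--113.

\bibitem{GV} J. Gibbons, A.P. Veselov, {\it On the rational monodromy-free potentials with sextic growth.} J. Math. Phys. {\bf 50} (2009), 013513.

\bibitem{GM} A. Grigorev, E. Mukhin, {\it Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions.} arXiv:2605.30164.

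\bibitem{HV} A.D. Hemery, A.P. Veselov, {\it Whittaker--Hill equation and semifinite-gap Schr\"odinger operators.} J. Math. Phys. {\bf 51} (2010), 072108; arXiv:0906.1697.

\bibitem{Lev} N. Levinson, {\it The inverse Sturm--Liouville problem.} Mat. Tidsskr. B (1949), 25--30.

\bibitem{MW} W. Magnus, S. Winkler, {\it Hill's Equation.} Interscience, 1966.

\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, {\it A characterization of the spectrum of Hill's operator.} Math. USSR-Sb. {\bf 26} (1975), 493--554.

\bibitem{O} A.A. Oblomkov, {\it Monodromy-free Schr\"odinger operators with quadratically increasing potentials.} Theor. Math. Phys. {\bf 121} (1999), 1574--1584.

\bibitem{Ol} F.W.J. Olver, {\it Asymptotics and Special Functions.} Academic Press, 1974.

\bibitem{W} G. Wilson, {\it Collisions of Calogero--Moser particles and an adelic Grassmannian.} Invent. Math. {\bf 133} (1998), 1--41.

\end{thebibliography}
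\end{document}
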